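\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\H{{\bf H}}
\def\R{{\bf R}}
\def\D{{\bf D}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}}
\def\Av{\mathrm{Av}}

\begin{document}

\title[Pointwise bounds for earthquakes]{Pointwise bounds for earthquakes and integrable Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two pointwise inequalities, with absolute constants, between the measure of any earthquake of any hyperbolic surface and the dilatation of maps with the same boundary values. They turn \v Sari\'c's characterization of asymptotically conformal classes into estimates of optimal order for the boundary dilatation. We then describe by earthquake measures the $p$-integrable Teichm\"uller space of every hyperbolic surface for every $p>1$, and in particular the Weil--Petersson class. Finally, we determine all surfaces on which this description remains true for $p=1$.
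\end{abstract}

\maketitle

\section{Introduction}

An earthquake deforms a hyperbolic surface $M=\D/G$ by shearing it to the left along the leaves of a geodesic lamination. The amount of shear is recorded by a measured lamination $\mu$, the earthquake measure. The lift of the earthquake to the unit disk $\D$ has a homeomorphism $h$ of $S^1$ as its boundary values. Thurston \cite{Thu} proved that all orientation preserving homeomorphisms occur. It is natural to ask how the distortion of $h$ can be read from $\mu$.

The map $h$ is quasisymmetric exactly when $\mu$ is bounded, and symmetric exactly when $\mu$ vanishes at $S^1$ (see \cite{Thu}, \cite{GHL}, \cite{Hu}, \cite{Sa2}). Hu \cite{Hu} showed that the Thurston norm of $\mu$ is comparable to the cross-ratio distortion norm of $h$. On the disk, uniform rates of vanishing and smoothness are treated in \cite{GHL}, \cite{Hu}, \cite{HuS} and \cite{Mc}. For a geometrically infinite surface $M$, \v Sari\'c \cite[Theorem 1]{Sa3} proved that the deformation is asymptotically conformal if and only if $\mu$ is asymptotically trivial on $M$. His proof is by compactness and gives no estimate.

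Our first result replaces this equivalence by two pointwise inequalities (see Theorem 3.1). Let $m_\mu(z)$ be the $\mu$-measure of the leaves which pass within distance $1$ of $z$. Let $K_f$ be the pointwise dilatation of a map $f$, and let $DE(h)$ be the Douady--Earle extension \cite{DE}. For $\phi\geq 0$ put
$$
\B\phi(z)=\frac1{4\pi}\int_{\D}\frac{\phi(\zeta)\,dA(\zeta)}{\cosh^4(d(z,\zeta)/2)},\qquad
\N\phi(z)=\sup_{r}\int_0^\infty e^{-t}\phi(r(t))\,dt,
$$
where $d$ and $dA$ are the hyperbolic distance and area, and $r$ runs over the unit speed geodesic rays from $z$.

\vskip .2 cm
\noindent {\bf Theorem 1.} {\it There is an absolute constant $C$ such that, for every earthquake, bounded or not, and every locally quasiconformal extension $f$ of its boundary map $h$,
$$
\log K_{DE(h)}\leq C\,\B m_\mu\qquad\text{and}\qquad m_\mu\leq C\,\N\B(K_f-1).
$$}

The inequalities obtained by taking suprema are essentially known (see \cite{Hu}, \cite{HM}). Our applications depend on the decay of the two kernels.

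For noncompact $M$ and bounded $\mu$, let $b(\mu)$ be the upper limit of $m_\mu$ at infinity in $M$. The boundary dilatation $H$ is the infimum of the essential upper limit of $K_f$ at infinity, over the quasiconformal maps $f$ of $M$ whose lifts extend $h$. The theorem of \cite{Sa3} is the case $H=1$ of the following (see Theorem 4.1).

\vskip .2 cm
\noindent {\bf Theorem 2.} {\it We have $C^{-1}\log H\leq b(\mu)\leq C(H-1)$ with an absolute constant $C$. Both bounds have the optimal order of growth in $H$.}
\vskip .2 cm

The $p$-integrable Teichm\"uller space $T^p(M)$ consists of the classes of quasiconformal maps of $M$ whose Beltrami coefficient is in $L^p(M,dA)$ (see \cite{Cui}, \cite{WM}, \cite{Ya}). The space $T^2(\D)$ is the Weil--Petersson class. It has many descriptions (see \cite{Bi}), recently by the minimal Lagrangian extension \cite{DMSST}, the harmonic extension \cite{DMM} and maps of finite distortion \cite{MY}. It is compared with square summable shears in \cite{SWW}. We know of no earlier description by earthquakes. The next result needs no assumption on the geometry of $M$ (see Theorem 5.1).

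\vskip .2 cm
\noindent {\bf Theorem 3.} {\it Let $1<p<\infty$. An earthquake of $M$ defines a point of $T^p(M)$ if and only if $m_\mu\in L^p(M)\cap L^\infty(M)$. Moreover, for every earthquake of $M$ and every locally quasiconformal map $f$ of $M$ with the same boundary values,
$$
C^{-1}\|\log K_{DE(h)}\|_{L^p(M)}\leq\|m_\mu\|_{L^p(M)}\leq \frac{Cp}{p-1}\|K_f-1\|_{L^p(M)}.
$$
For $p=1$ the first inequality holds, and the second holds in the weak type form.}
\vskip .2 cm

In particular, a circle homeomorphism is Weil--Petersson if and only if its earthquake measure has finite logarithmic energy (see Corollary 5.1). The correspondence in Theorem 3 is a homeomorphism, and the contraction along earthquake paths from \cite[Theorem 2]{Sa3} is continuous on $T^p(M)$ (see Theorem 5.2).

Finally, we settle the endpoint $p=1$. The integral of $m_\mu$ over $M$ is a fixed multiple of the length of $\mu$. Thus bounded earthquakes of finite length define points of $T^1(M)$. The converse depends on the surface (see Theorem 6.1).

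\vskip .2 cm
\noindent {\bf Theorem 4.} {\it Every point of $T^1(M)$ has an earthquake measure of finite length if and only if both of the following hold:
\begin{itemize}
\item[(A)] $\Theta(M):=\sup_{x\in M}\int_Me^{-d_M(x,y)}\,dA(y)<\infty$;
\item[(B)] for some $\epsilon>0$, the sum of $\ell(\gamma)\log(1/\ell(\gamma))$ over all simple closed geodesics $\gamma$ of length $\ell(\gamma)<\epsilon$ is finite.
\end{itemize}}

\section{Preliminaries: Earthquakes and Averages}

The disk $\D$ and the upper half-plane $\H$ have curvature $-1$, and $D(z,r)$ is a closed hyperbolic disk. The Fuchsian group $G$ is torsion free and may be trivial. We identify functions on $M=\D/G$ with $G$-invariant functions on $\D$. The letters $C,c$ denote positive absolute constants which may change from line to line.

\begin{definition}
The strata of a geodesic lamination on $\D$ are its leaves and its complementary components. An earthquake is a bijection of $\D$ which is a M\"obius map $E_S$ on each stratum $S$, such that each $E_S^{-1}E_{S'}$ is a translation along an axis weakly separating $S$ from $S'$, directed to the left as seen from $S$. Right earthquakes are defined by reversing the direction.
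\end{definition}

We regard the earthquake measure $\mu$ as a Radon measure on the space of geodesics. For a geodesic arc $I$, $\mu(I)$ is the measure of the leaves crossing $I$. The measure is \emph{bounded} if $\mu(I)$ is bounded over arcs of length $1$. We use the following facts from \cite{Thu}, \cite{GHL} and \cite{Sa2}.

\begin{itemize}
\item[(E1)] An earthquake extends to a homeomorphism $h$ of $S^1$ which equals $E_S$ at the ideal points of $S$. Every orientation preserving homeomorphism arises in this way. The measure $\mu$ and the class $[h]$ modulo post-composition with M\"obius maps determine each other. The measure is $G$-invariant if and only if $hGh^{-1}$ is Fuchsian; we then have an earthquake of $M$.
\item[(E2)] If an open geodesic arc $I$ joins $S$ to $S'$, then $E_S^{-1}E_{S'}$ has translation length at least $\mu(I)$. Up to translations along $S$ and $S'$ when these are atoms, $E_S^{-1}E_{S'}$ is determined by the restriction of $\mu$ to the leaves crossing $I$.
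\item[(E3)] Every bounded measured lamination is an earthquake measure. If uniformly bounded measures converge weak*, then their suitably normalized boundary maps converge to that of the limit \cite[Proposition 3.3]{Sa2}.
\end{itemize}

The closure of a stratum is the convex hull of its ideal points, so the ideal points of the strata are dense in $S^1$. The definition therefore gives:
\begin{itemize}
\item[(E4)] $E_S^{-1}h$ fixes the ideal points of $S$, and moves the points of each complementary arc weakly counterclockwise within that arc.
\end{itemize}

\begin{definition}
An extension of $h$ on $M$ is a homeomorphism $f$ of $\overline{\D}$ which equals $h$ on $S^1$, is locally quasiconformal in $\D$, and conjugates $G$ to a Fuchsian group. Its dilatation $K_f=(1+|Belt(f)|)/(1-|Belt(f)|)$, where $Belt(f)=\bar\partial f/\partial f$, is a function on $M$.
\end{definition}

For any homeomorphism $h$, the point $w=DE(h)(z)$ is the unique zero in $\D$ of
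$$
F_h(z,w)=\frac1{2\pi}\int_{S^1}\frac{h(\xi)-w}{1-\bar wh(\xi)}\,\frac{1-|z|^2}{|z-\xi|^2}\,|d\xi|.
$$
The map $DE(h)$ is a conformally natural diffeomorphism of $\D$ with boundary values $h$ \cite{DE}. Hence it is an extension in the above sense.

We set
$$
m_\mu(z)=\mu\{g:d(z,g)\leq1\},\qquad P_\mu(z)=\int\frac{d\mu(g)}{\cosh^2d(z,g)}.
$$
By compactness, there is a finite family of open arcs of length $1/5$ in $D(0,2)$ such that every geodesic meeting $D(0,1)$ crosses one of them. Thus $\mu$ is bounded if and only if $m_\mu$ is bounded, and it is asymptotically trivial on $M$ in the sense of \cite{Sa3} if and only if $m_\mu\to0$ at infinity in $M$.

The operators $\B$ and $\N$ commute with isometries and fix the constants. The first is the Berezin transform
$$
\B\phi(z)=\frac1\pi\iint_{\D}\frac{(1-|z|^2)^2}{|1-\bar z\zeta|^4}\,\phi(\zeta)\,dxdy,\qquad \zeta=x+iy.
$$
In $\B m_\mu(z)$ apply Fubini's theorem, and keep for each leaf only the unit disk about its point nearest to $z$. This gives
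\begin{equation}\label{PB}
P_\mu\leq C\,\B m_\mu.
\end{equation}
The kernel of $\B$ has $2$-Lipschitz logarithm, and the distance between two asymptotic rays does not increase. Hence both $u=\B\phi$ and $u=\N\B\phi$ satisfy
\begin{equation}\label{Har}
u(z)\leq e^{2d(z,z')}u(z').
\end{equation}

The next lemma uses approximation by finite earthquakes, as in \cite{GHL}. We write $h(e^{i\theta})=e^{i\tilde h(\theta)}$.

\begin{lemma}\label{basic}
Suppose that $P=P_\mu(0)<\infty$. Then $[h]$ has a representative with a lift $\tilde h$ such that
\begin{itemize}
\item[(i)] $\tilde h(\theta)\geq\theta$ and $\int_0^{2\pi}(\tilde h(\theta)-\theta)\,d\theta\leq\pi P$;
\item[(ii)] $\tilde h(\theta+\pi/4)-\tilde h(\theta)\geq\frac\pi8e^{-CP}$ for all $\theta$;
\item[(iii)] $\max_\theta(\tilde h(\theta)-\theta)\geq\frac12\min(1,\mu(\{g\}))\,e^{-d(0,g)}$ for every leaf $g$.
\end{itemize}
\end{lemma}

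\begin{proof}
Suppose first that $\mu$ has finitely many leaves $g_1,\dots,g_n$, with weights $a_j$. Let $J_j$ be an arc of length $2\delta_j\leq\pi$ cut off by $g_j$, and number the arcs by decreasing length. Then $\sin\delta_j=1/\cosh d(0,g_j)$ and $\tan(\delta_j/2)=e^{-d(0,g_j)}$. We may take $h=e_1\circ\dots\circ e_n$, where $e_j$ is the identity off $J_j$ and is the counterclockwise translation of length $a_j$ along $g_j$ on $J_j$. If $J_j$ is centered at $\theta=0$, then $e_j$ is the time $a_j$ map of the vector field
$$
v_j(\theta)=(\cos\theta-\cos\delta_j)_+/\sin\delta_j .
$$
This field is $1$-Lipschitz and has maximum $\tan(\delta_j/2)$.

Each $e_k$ with $k>j$ preserves $J_j$. Hence
$$
0\leq\tilde h(\theta)-\theta\leq\sum_ja_j\tan(\delta_j/2)1_{J_j}(\theta),
$$
and (i) follows from $2\delta\tan(\delta/2)\leq\pi\sin^2\delta$. Write $h=h'\circ h''$, where $h'$ collects the factors with $2\delta_j\geq\pi/8$. Their total weight is at most $CP$, so $h'$ is $e^{CP}$-bilipschitz. The map $h''$ moves each point counterclockwise by less than $\pi/8$. This proves (ii). Finally $\tilde h\geq\tilde e_j$, and $e_j$ moves the midpoint of $J_j$ by at least $(1-e^{-a_j})\tan(\delta_j/2)$. This proves (iii).

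Suppose that $h_n$ satisfy (ii) uniformly and that $A_nh_n\to h$ for some M\"obius maps $A_n$. The images of three equally spaced points show that the $A_n$ stay in a compact set. Thus a subsequence of $h_n$ converges uniformly to a representative of $[h]$, and the estimates pass to the limit.

We apply this twice. Let $\mu^R$ be the restriction of $\mu$ to the leaves meeting $D(0,R)$. Partition these leaves into finitely many small sets and concentrate the mass of each set on one of its leaves, so that each atom is eventually a set of the partition. By (E3), the lemma holds for $\mu^R$. By (E2), the boundary map of $\mu^R$ can be normalized to agree with $h$ at the ideal points of all strata meeting the interior of $D(0,R)$. These maps converge to $h$ as $R\to\infty$, by density and monotonicity.
\end{proof}

\section{The earthquake measure and the pointwise dilatation}

\begin{theorem}\label{main}
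Let $h$ be an orientation preserving homeomorphism of $S^1$ with earthquake measure $\mu$, and let $f$ be any extension of $h$. Then, at every point of $\D$,
\begin{align}
\log K_{DE(h)}&\leq CP_\mu\leq C\,\B m_\mu,\label{up}\\
m_\mu&\leq C\,\N\B(K_f-1).\label{down}
\end{align}
\end{theorem}

\begin{proof}
We begin with \eqref{up}. By naturality and \eqref{PB}, it is enough to show that $K=K_{DE(h)}(0)$ satisfies $\log K\leq CP$ when $P=P_\mu(0)<\infty$. Normalize $h$ as in Lemma \ref{basic}.

Suppose that $P$ is smaller than a suitable absolute constant. By (i), $F_h$ is within $CP$ of $F_{id}(z,w)=(z-w)/(1-\bar wz)$ in the $C^1$ norm on $|z|,|w|\leq1/2$. Brouwer's theorem applied to $w\mapsto w+F_h(0,w)$ gives $|DE(h)(0)|\leq CP$. By implicit differentiation, the derivative of $DE(h)$ at $0$ is within $CP$ of the identity. Thus $\log K\leq CP$.

It remains to prove $\log K\leq C(1+P)$ in general. Let $\sigma=\frac\pi8e^{-CP}$ be the bound in (ii). Rotate the image so that $DE(h)(0)=r\geq0$. Put $A(w)=(w-r)/(1-rw)$ and $k=A\circ h$, so that $k$ has mean zero. The open arc of length $\sigma$ centered at $1$ has $h$-preimage of length at most $\pi/4$. On the rest of $S^1$,
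$$
|A(w)+1|=(1-r)\frac{|1+w|}{|1-rw|}\leq\frac{C(1-r)}\sigma .
$$
If the right side were at most $1/2$, the mean of $\operatorname{Re}k$ would be at most $\frac18-\frac7{16}<0$. Hence $1-r\geq c\sigma$, and $k$ maps arcs of length $\pi/4$ to arcs of length at least $c\sigma^2$.

We now make the Jacobian computation of \cite{DE} quantitative. The derivative of $DE(k)$ at $0$ is $L_2^{-1}L_1$, where
$$
L_1(z)=\frac1\pi\int_{S^1}\operatorname{Re}(z\bar\xi)\,k(\xi)\,|d\xi|,\qquad
L_2(w)=w-q\bar w,\qquad q=\frac1{2\pi}\int_{S^1}k^2\,|d\xi|.
$$
Let $a(t,u)$ be the Euclidean area of the convex quadrilateral with vertices $k(\pm e^{it})$, $k(\pm e^{i(t+u)})$. It is half the sum of the sines of its four central angles. Therefore
\begin{align*}
\det L_1&=\frac1{2\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\sin(s-t)\sin(\tilde k(s)-\tilde k(t))\,ds\,dt\\
&=\frac1{2\pi^2}\int_0^\pi\!\!\int_0^{2\pi}a(t,u)\sin u\,dt\,du .
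\end{align*}
For $\pi/4\leq u\leq3\pi/4$ the vertices have mutual distances at least $c\sigma^2$, so $a(t,u)\geq c\sigma^6$. Thus $\det L_1\geq c\sigma^6$.

Write $q=|q|e^{2i\varphi}$. Then $1-|q|$ is twice the mean of $(\operatorname{Im}e^{-i\varphi}k)^2$, so $|\operatorname{Im}e^{-i\varphi}L_1(z)|\leq C\sqrt{1-|q|}\,|z|$. Since $\|L_1\|\leq2$, we get $\det L_1\leq C\sqrt{1-|q|}$. Consequently
$$
K\leq\frac4{\det L_1}\cdot\frac2{1-|q|}\leq C\sigma^{-18},
$$
which completes the proof of \eqref{up}.

\vskip .3 cm

We turn to \eqref{down}. As in \cite{GHL} and \cite{Hu}, we detect the measure by a cross-ratio. We then apply Gr\"otzsch's length-area inequality, which is used for integrable dilatations on the disk in \cite{MY}.

Put $\phi=K_f-1$. Let $I$ be an open arc of length $1/5$ with $\mu(I)>0$. By \eqref{Har} and the finite family of arcs from Section 2, it is enough to find $o\in\bar I$ with $\mu(I)\leq C\,\N\B\phi(o)$.

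Let $S,S'$ be the strata of the endpoints of $I$. The axis of $E_S^{-1}E_{S'}$ meets $\bar I$ at a point $o$. Choose half-plane coordinates with $o=i$, $E_S=id$ and $E_{S'}(z)=\kappa z$, where $\log\kappa\geq\mu(I)$ by (E2). Then $S$ lies in $\operatorname{Re}z\leq0$ and $S'$ lies in $\operatorname{Re}z\geq0$. The set $\operatorname{Re}z\leq-1/4$ is at distance more than $1/5$ from $i$. Hence $S$ has an ideal point $-\epsilon$ with $0\leq\epsilon\leq1/4$. Likewise $S'$ has an ideal point $1/\epsilon'$ with $0\leq\epsilon'\leq1/4$. Put $J=[-1,-\epsilon]$ and $J'=[1,1/\epsilon']$. By (E4),
$$
h(J)\subset J,\qquad h(J')\subset\kappa J'.
$$

The extremal distance in $\H$ between $[x_1,x_2]$ and $[x_3,x_4]$ is a function of
$$
\chi=\frac{(x_3-x_2)(x_4-x_1)}{(x_2-x_1)(x_4-x_3)}.
$$
This function is smooth, has positive derivative, and is asymptotic to $\pi^{-1}\log\chi$ at infinity. For $J$ and $\kappa J'$ the cross-ratio is
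$$
\chi(\kappa)=\frac{(\kappa+\epsilon)(\kappa+\epsilon')}{\kappa(1-\epsilon)(1-\epsilon')}.
$$
Here $1\leq\chi(1)\leq3$, and $d\log\chi/d\log\kappa\geq3/5$ for $\kappa\geq1$. Let $\Lambda$ be the extremal distance between $J$ and $J'$, and $\Lambda'$ the one between $h(J)$ and $h(J')$. By monotonicity of extremal distance,
\begin{equation}\label{ext}
\Lambda'/\Lambda-1\geq c\log\kappa\geq c\,\mu(I).
\end{equation}

View $f$ in conformal coordinates as a map from $[0,\Lambda]\times[0,1]$ onto $[0,\Lambda']\times[0,1]$. By the Cauchy--Schwarz inequality, $\Lambda'^2\leq(\iint|f_x|)^2\leq\Lambda'\iint K_f$. So $\Lambda'/\Lambda-1$ is at most the mean of $\phi$ over the first rectangle. Return to $\D$ with $o=0$. The endpoints $\xi_1,\dots,\xi_4$ of $J,J'$ are uniformly separated. By the Schwarz--Christoffel formula, the normalized area element of the rectangle is at most $C\prod_j|\zeta-\xi_j|^{-1}dxdy$. With \eqref{ext} this gives
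$$
\mu(I)\leq C\sum_{j=1}^4\iint_{\D}\frac{\phi(\zeta)}{|\zeta-\xi_j|}\,dxdy .
$$
For $\xi\in S^1$ we have
$$
\frac1{|\zeta-\xi|}\leq C\int_0^1\frac{(1-s^2)^2}{|1-s\bar\xi\zeta|^4}\,ds,
$$
as one sees by integrating only over $|\zeta-\xi|/4\leq1-s\leq|\zeta-\xi|/2$. Hence $\mu(I)\leq C\sum_j\int_0^1\B\phi(s\xi_j)\,ds$. The substitution $s=\tanh(t/2)$ has $ds\leq2e^{-t}dt$, so $\mu(I)\leq C\,\N\B\phi(0)$.
\end{proof}

\section{The boundary dilatation and the rate of decrease at infinity}

\begin{theorem}
Let $M$ be noncompact and let $\mu$ be a bounded earthquake measure on $M$. Then
$$
c\log H\leq c\limsup_{x\to\infty}\log K_{DE(h)}(x)\leq b(\mu)\leq C(H-1).
$$
There are examples with $H\to\infty$ and $b(\mu)\geq cH$, and examples with $H\to\infty$ and $b(\mu)\leq C\log H$.
\end{theorem}

\begin{proof}
As $x\to\infty$ in $M$, a disk of fixed radius about $x$ leaves every compact set. Hence neither $\B$ nor $\N$ increases the upper limit at infinity of a bounded function. By \eqref{up}, $DE(h)$ is quasiconformal. The inequalities now follow from Theorem \ref{main}.

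Both examples are on $M=\H$. In both, $\mu$ is invariant under a dilation, so $b(\mu)=\sup m_\mu$.

First let $h(x)=x|x|^{a-1}$ with $a$ large. The extension $z|z|^{a-1}$ shows that $H\leq a$. The points $-3,0,1,3$ are more than $\pi/4$ apart as seen from $i$, and their images have $\chi=2/(3^a-1)$. Lemma \ref{basic}(ii) gives $P_\mu(i)\geq ca$. Hence $b(\mu)\geq ca\geq cH$ by \eqref{PB}. Also $H\to\infty$, because $b(\mu)\leq CH$.

Next let $\gamma(z)=ez$, and let $g$ have endpoints $-\tan(\theta/2)$ and $\cot(\theta/2)$, with $\theta$ small. Give weight $1$ to each $\gamma^n(g)$, $n\in{\bf Z}$. The disk $D(z,1)$ lies in $|z|/e\leq|\zeta|\leq e|z|$, so $m_\mu\leq C\log(1/\theta)$. The map $h$ conjugates $\gamma$ to $T\gamma$, where $T$ is the unit translation along $g$ toward its negative endpoint. The oriented axes of $T$ and $\gamma$ cross at the angle $\pi-\theta$. So the translation length $\ell$ of $T\gamma$ satisfies
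$$
\cosh(\ell/2)=1+\sinh^2(1/2)(1-\cos\theta),
$$
and $\ell\leq C\theta$. After normalization, $h(e^{-n})=e^{-n\ell}$. An extension which is $K$-quasiconformal near $0$ is, by reflection, H\"older continuous there with exponent $1/K$. Thus $H\geq1/\ell\geq c/\theta$.
\end{proof}

\begin{corollary}
Let $\omega>0$ be a bounded function on $M$ such that $\log\omega$ is $\alpha$-Lipschitz, with $\alpha<1$. Then $m_\mu=O(\omega)$ if and only if $h$ has a quasiconformal extension $f$ on $M$ with $Belt(f)=O(\omega)$. The same holds with $o(\omega)$ at infinity.
\end{corollary}

\begin{proof}
The integrals $\int_{\D}e^{(\alpha-2)d(0,\zeta)}dA$ and $\int_0^\infty e^{(\alpha-1)t}dt$ converge. Hence $\B$ and $\N$ preserve the classes $O(\omega)$ and $o(\omega)$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The corollary fails for $\alpha=1$. On $\D$, the condition $m_\mu(z)=o(e^{-d(0,z)})$ forces $\mu=0$ \cite[Proposition 5.1]{Sa3}, while a compactly supported Beltrami coefficient can represent a nontrivial class.
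\end{remark}

\section{Integrable Teichm\"uller spaces via earthquakes}

\begin{theorem}\label{Lp}
Let $\mu$ be any earthquake measure on $M$, and let $f$ be any extension on $M$ of its boundary map $h$. Let $w$ be a positive superharmonic function on $M$, for example $w=1$. In the norms of $L^p(M,w\,dA)$ we have
\begin{align*}
\|\log K_{DE(h)}\|_p&\leq C\|m_\mu\|_p&&(1\leq p<\infty),\\
\|m_\mu\|_p&\leq\frac{Cp}{p-1}\|K_f-1\|_p&&(1<p<\infty).
\end{align*}
In addition, for every $s>0$,
$$
\operatorname{Area}\{x\in M:m_\mu(x)>s\}\leq\frac Cs\int_M(K_f-1)\,dA.
$$
\end{theorem}

For a quasiconformal map, $K_f-1$, $\log K_f$ and $|Belt(f)|$ are comparable. So this theorem and Theorem \ref{main} imply Theorem 3.

\begin{proof}
Let $\Av_tu(z)$ be the mean of $u$ over the circle of radius $t$ about $z$ in $\D$. The geodesic flow of $M$ preserves the Liouville measure, so for $u\geq0$
$$
\int_M(\Av_tu)\,w\,dA=\int_Mu\,(\Av_tw)\,dA\leq\int_Mu\,w\,dA .
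$$
The operator $\B$ is an average of the $\Av_t$. By Jensen's inequality, $\|\B u\|_p\leq\|u\|_p$ for $p\geq1$. The first inequality follows from \eqref{up}.

Put $\beta=\B(K_f-1)$. Two rays from $z$ which make an angle at most $e^{-t}$ are within $1/2$ of each other at time $t$. By \eqref{Har},
$$
\sup_r\beta(r(t))^p\leq\pi e^pe^t\,\Av_t(\beta^p)(z).
$$
Minkowski's inequality gives
\begin{equation}\label{NLp}
\|\N\beta\|_p\leq\pi e\int_0^\infty e^{-t+t/p}dt\;\|\beta\|_p=\frac{\pi ep}{p-1}\|\beta\|_p .
\end{equation}
The second inequality follows from \eqref{down}.

For the last inequality, assume that $\beta$ is integrable and use the half-plane. Give $X=G\backslash PSL_2(\R)$ the right invariant measure which projects to $dA$, and set $\beta(v)=\beta(v(i))$. Let $T_j(z)=(z+j)/2$ for $j=0,1$. Define an increasing sequence of integrable functions on $X$ by $V_0=0$ and
$$
V_{n+1}(v)=\beta(v)+\tfrac12\max_{j=0,1}V_n(vT_j).
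$$
Then
$$
(V_n(v)-s)_+\leq(V_{n+1}(v)-s)_+\leq\beta(v)+\tfrac12\sum_{j=0,1}(V_n(vT_j)-2s)_+ .
$$
Integration gives $\int_X[(V_n-s)_+-(V_n-2s)_+]\leq\int_X\beta$. So $V=\lim V_n$ exceeds $2s$ on a set of measure at most $s^{-1}\int_M\beta\,dA$.

Let $\xi\in[0,1]$ have binary digits $j_1,j_2,\dots$. The point $T_{j_1}\cdots T_{j_n}(i)$ is within bounded distance of the point at time $n\log2$ on the ray from $i$ to $\xi$. By \eqref{Har}, the ray $r$ from $v(i)$ to $v(\xi)$ satisfies $\int_0^\infty e^{-t}\beta(r(t))\,dt\leq CV(v)$. The interval $[0,1]$ subtends a right angle at $i$. Hence, if $\N\beta(z)>2Cs$, then $V>2s$ on at least a quarter of the fiber over $z$. Now apply \eqref{down}.
\end{proof}

\begin{remark}
The order of the constant as $p\to1$ is optimal. If $\mu\neq0$ on $\D$, the integrals of $m_\mu$ over large circles about $0$ are bounded below, as in \cite[Proposition 5.1]{Sa3}. H\"older's inequality then gives $\liminf_{p\to1}(p-1)\|m_\mu\|_p>0$, even if $Belt(f)$ has compact support. For $M=\D$, the weak type of $\N\B$ also follows from \cite{St}.
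\end{remark}

A circle homeomorphism is strongly quasisymmetric when it has a quasiconformal extension $f$ for which $|Belt(f)|^2(1-|z|^2)^{-1}dxdy$ is a Carleson measure (see \cite{AZ}).

\begin{corollary}
Let $h$ be any orientation preserving homeomorphism of $S^1$, with earthquake measure $\mu$. Then $h$ is Weil--Petersson if and only if
$$
\iint\log^+\frac1{d(g,g')}\,d\mu(g)\,d\mu(g')<\infty .
$$
It is strongly quasisymmetric if and only if $m_\mu^2(1-|z|^2)^{-1}dxdy$ is a Carleson measure.
\end{corollary}

\begin{proof}
Let $m^{(r)}(z)=\mu\{g:d(z,g)\leq r\}$. By Fubini's theorem,
$$
m^{(1/4)}(z)\leq m_\mu(z)\leq C\int_{D(z,2)}m^{(1/4)}dA.
$$
So the two functions have comparable $L^2$ norms. Also $m_\mu$ is bounded if it is in $L^2(\D)$ or satisfies the Carleson condition.

The integral of $(m^{(r)})^2$ is the $\mu\times\mu$ integral of the area common to the $r$-neighborhoods of $g$ and $g'$. The point of $g$ at distance $t$ from the common perpendicular is at distance $\rho$ from $g'$, where $\sinh\rho=\sinh d(g,g')\cosh t$. Hence this area is at least $c\log^+(1/d(g,g'))$ for $r=1$, and at most $C\log^+(1/d(g,g'))$ for $r=1/4$. It is infinite if $d(g,g')=0$. The first statement follows from Theorem \ref{Lp}.

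The measure $u^2(1-|z|^2)^{-1}dxdy$ is Carleson if and only if $\int u^2w_a\,dA$ is bounded over $a\in\D$, where $w_a(z)=1-|(z-a)/(1-\bar az)|^2$. These weights are superharmonic, so the second statement also follows from Theorem \ref{Lp}.
\end{proof}

Bounded measured laminations $\mu_n$ converge to $\mu$ \emph{uniformly weak*} if, for each compactly supported continuous function $\varphi$ on the space of geodesics, $\int\varphi\circ\gamma\,d(\mu_n-\mu)\to0$ uniformly over the M\"obius maps $\gamma$ of $\D$. Miyachi and \v Sari\'c \cite{MS} proved that this is equivalent to $[h_n]\to[h]$ in the metric $d_T$ of the universal Teichm\"uller space.

Let $ML^p(M)$ be the set of bounded measured laminations on $M$ with $m_\mu\in L^p(M)$. We say that $\mu_n\to\mu$ in $ML^p(M)$ if the convergence is uniform weak* and $m_{\mu_n}\to m_\mu$ in $L^p(M)$. By \cite{MS}, this is convergence in the metric $d_T+\|m_\mu-m_{\mu'}\|_p$. The space $T^p(M)$ has the quotient topology from the norm $\|\cdot\|_\infty+\|\cdot\|_p$ on Beltrami coefficients.

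\begin{theorem}
For $1<p<\infty$, the earthquake measure map $T^p(M)\to ML^p(M)$ is a homeomorphism. The scaling $(t,\mu)\mapsto(1-t)\mu$ is a continuous contraction of $T^p(M)$.
\end{theorem}

\begin{proof}
Let Beltrami coefficients $\nu_n$ converge to $\nu$ in both norms. Their earthquake measures $\mu_n$ converge uniformly weak* to the measure $\mu$ of $\nu$. For almost every $z$ we have $\mu\{g:d(z,g)=1\}=0$, and so $m_{\mu_n}(z)\to m_\mu(z)$. Every subsequence has a further subsequence on which $K_{f_n}-1\leq\psi$ for one $\psi\in L^p$, where $Belt(f_n)=\nu_n$. Then $m_{\mu_n}\leq C\,\N\B\psi\in L^p$ by \eqref{down} and \eqref{NLp}. Dominated convergence gives $\mu_n\to\mu$ in $ML^p(M)$.

Conversely, let $\mu_n\to\mu$ in $ML^p(M)$. By \cite{MS} and the continuity of the Douady--Earle section \cite{DE}, $Belt(DE(h_n))\to Belt(DE(h))$ uniformly. Along subsequences $m_{\mu_n}\leq\psi\in L^p$, so \eqref{up} bounds these coefficients by $C\,\B\psi$. They therefore converge in $L^p$ as well.

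The scaling is continuous for $d_T$ by \cite[Theorem 2]{Sa3}, and $m_{(1-t)\mu}=(1-t)m_\mu$. This proves the last statement.
\end{proof}

\begin{remark}
For $M=\D$, the contractibility was known by other methods (see \cite{WM}).
\end{remark}

\section{Earthquakes of finite length}

The measure $\lambda_\mu(V)=\int\operatorname{length}(g\cap V)\,d\mu(g)$ descends to $M$. Its total mass $\ell(\mu)$ is the \emph{length} of $\mu$. Let $V^+$ be the $1$-neighborhood of $V\subset M$. Writing $dA=\cosh r\,dr\,ds$ in Fermi coordinates about each leaf, we obtain
\begin{equation}\label{len}
\int_Vm_\mu\,dA\leq2\sinh(1)\,\lambda_\mu(V^+),\qquad 2\sinh(1)\,\lambda_\mu(V)\leq\int_{V^+}m_\mu\,dA.
\end{equation}
In particular $\int_Mm_\mu\,dA=2\sinh(1)\,\ell(\mu)$.

We recall the geometry of the thin part (see \cite{Bu}). Let $r(y)$ be the injectivity radius of $M$ at $y$, and let $0<\epsilon\leq1/2$. Each component of $U_\epsilon=\{r<\epsilon/2\}$ is a cusp neighborhood, or a collar of half-width at most $1+\log(1/\ell)$ about a simple closed geodesic of length $\ell<\epsilon$. It has area at most $2$ and is bounded by at most two curves of length at most $1$.

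For $\gamma\in G\setminus\{id\}$ put $s_\gamma(z)=\sinh(d(z,\gamma z)/2)$. This equals $\sinh(\ell/2)\cosh d(z,\text{axis})$ for a translation of length $\ell$, and $1/(2\operatorname{Im}z)$ for $\gamma(z)=z+1$. Thus $\log s_\gamma$ is $1$-Lipschitz, and so is $\log\sinh\rho$, where $\rho=\min(r,\epsilon/2)$. In particular,
\begin{equation}\label{deep}
e^{-d_M(y,\partial U_\epsilon)}\leq C_\epsilon\,\rho(y)\qquad(y\in U_\epsilon).
\end{equation}
The unit ball $D_M(y,1)$ of $M$ has area at least $c_\epsilon\rho(y)$.

We also use the following consequence of the triangle inequality. Let a region $V\ni y$ be bounded by finitely many curves of length at most $1$, and choose a point $y_j$ on each. Then
\begin{equation}\label{exit}
d_M(x,y)\geq d_M(y,\partial V)-1+\min_jd_M(x,y_j)\qquad(x\notin V).
\end{equation}

\begin{theorem}
The earthquake measure map takes $T^1(M)$ onto the set of bounded measured laminations of finite length if and only if $M$ satisfies {\rm(A)} and {\rm(B)}. Moreover, for $0<\epsilon\leq1/2$ and any quasiconformal extension $f$ on a surface satisfying {\rm(A)},
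\begin{equation}\label{L1}
\ell(\mu)\leq C_\epsilon\Theta(M)\int_M(K_f-1)\,dA+C\|m_\mu\|_\infty\sum_{\ell(\gamma)<\epsilon}\ell(\gamma)\log\frac1{\ell(\gamma)}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorems \ref{main} and \ref{Lp}, a bounded measured lamination of finite length always defines a point of $T^1(M)$. So (A) and (B) are sufficient once \eqref{L1} is proved.

Put $\beta=\B(K_f-1)$. By \eqref{Har}, $\beta(y)\leq C_\epsilon\int_{D_M(y,1)}\rho^{-1}\beta\,dA$. A ray from $x$ can be within distance $1$ of $y$ only at times $t\geq d_M(x,y)-1$. Hence
$$
\N\beta(x)\leq C_\epsilon\int_Me^{-d_M(x,y)}\frac{\beta(y)}{\rho(y)}\,dA(y).
$$
We also have $\int_{M\setminus U_\epsilon}e^{-d_M(x,y)}dA(x)\leq C_\epsilon\Theta(M)\rho(y)$. This is clear for $y\notin U_\epsilon$, and it follows from \eqref{deep} and \eqref{exit} for $y\in U_\epsilon$. By \eqref{down}, the integral of $m_\mu$ over $M\setminus U_\epsilon$ is bounded by the first term of \eqref{L1}.

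Let $V$ be a component of $U_\epsilon$, and let $\gamma$ generate the stabilizer of a lift of $V$. Within distance $1$ of the lift we have $s_\gamma\leq e\sinh(1/4)<1$.

Suppose that $\gamma(z)=z+1$. A nonvertical leaf does not cross its translate. So it has height at most $1/2$, and $s_\gamma\geq1$ on it. The vertical leaves have measure zero, since $\mu$ is bounded and $\gamma$-invariant. Thus $m_\mu=0$ on $V$.

Suppose that $\gamma(z)=e^\ell z$. A leaf with endpoints $0<x_1<x_2<\infty$ has $x_2\leq e^\ell x_1$. So $\cosh d(z,\text{axis})\geq\coth(\ell/2)$ and $s_\gamma\geq1$ on it. The same holds for two negative endpoints. The leaves with exactly one endpoint in $\{0,\infty\}$ have measure zero, because their translates accumulate on the axis and $\mu$ is locally finite. Only the axis and the leaves crossing it remain. Let $\lambda$ be their length measure on the annulus $\H/\langle\gamma\rangle$. Let $X_s$ be the $s$-neighborhood of its core, so that $V$ is isometric to $X_w$ with $w\leq1+\log(1/\ell)$. A crossing leaf has length at least $2$ in $X_1$, and outside $X_1$ it moves away from the core with speed at least $\tanh1$. By \eqref{len} on the annulus,
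$$
\int_Vm_\mu\,dA\leq C\lambda(X_{w+1})\leq C(1+w)\lambda(X_1)\leq C(1+w)\int_{X_2}m_\mu\,dA\leq C\|m_\mu\|_\infty\,\ell\log\frac1\ell .
$$
This proves \eqref{L1}.

\vskip .3 cm

For the necessity we compare the left and the right earthquake of one map. All results above have mirror images for right earthquakes.

\begin{lemma}\label{LR}
Let $\mu$ and $\mu'$ be the left and the right earthquake measures of $h$. If $g$ is an atom of $\mu'$ of weight $t\leq1$, then $te^{-d(z,g)}\leq C(P_\mu(z)+P_{\mu'}(z))$ for all $z\in\D$.
\end{lemma}

\begin{proof}
We may assume that $z=0$ and that $\eta=P_\mu(0)+P_{\mu'}(0)$ is small. Lemma \ref{basic} and its mirror image give representatives $k_+=A\circ k_-$ and $k_-$ of $[h]$, with $A$ M\"obius, such that $\tilde k_-\leq id\leq\tilde k_+$ and $\int_0^{2\pi}(\tilde k_+-\tilde k_-)\leq\pi\eta$. Each of three fixed disjoint closed arcs contains a point where $\tilde k_+-\tilde k_-\leq C\eta$. Thus $A$ moves three uniformly separated points by at most $C\eta$, and so it moves every point of $S^1$ by at most $C\eta$. By continuity, $id-\tilde k_-\leq\tilde k_+-\tilde k_-\leq C\eta$ everywhere. The mirror image of Lemma \ref{basic}(iii) finishes the proof.
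\end{proof}

Assume from now on that every point of $T^1(M)$ has an earthquake measure of finite length. Let $\gamma_n$ be disjoint simple closed geodesics of bounded length, and let $0<t_n\leq1$. By the collar lemma, $\mu'=\sum t_n\gamma_n$ is a bounded measured lamination. If it has finite length, its right earthquake defines a point of $T^1(M)$. The left earthquake measure $\mu$ of this point then has finite length too. By \eqref{PB}, both $P_\mu$ and $P_{\mu'}$ are integrable on $M$. Lemma \ref{LR} gives
\begin{equation}\label{test}
\sum_nt_n\ell(\gamma_n)<\infty\quad\Longrightarrow\quad\int_M\sup_nt_ne^{-d_M(y,\gamma_n)}\,dA(y)<\infty .
\end{equation}

Suppose that (B) fails. For $k\geq1$ choose pairwise disjoint finite families $\mathcal F_k$ of simple closed geodesics of length less than $\exp(-2^k)$, with $1\leq\sum_{\mathcal F_k}\ell\log(1/\ell)\leq2$. Their total length is finite. They have disjoint collars of half-width $w\geq\log(1/\ell)$. With all $t_n=1$, each collar contributes at least $2\ell\int_0^we^{-s}\cosh s\,ds\geq\ell\log(1/\ell)$ to the integral in \eqref{test}. This is a contradiction, so (B) holds.

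\vskip .3 cm

Next we show that the injectivity radius of $M$ is bounded above. Let $\nu_n$ be the Beltrami coefficient on $\D$ equal to $2^{-n}$ on $D(0,1)$ and to $0$ elsewhere. Its class is nontrivial. Otherwise there would be a solution equal to the identity outside $D(0,1)$ and holomorphic in $z+2^{-n}\bar z$ inside. Cauchy's theorem would then give $\oint z\,d(z+2^{-n}\bar z)=0$ on $\partial D(0,1)$, which is false. So there are $s_n,c_n>0$ such that the earthquake measure of $\nu_n$ gives mass more than $c_n$ to $\{g:d(0,g)<s_n\}$.

If $R_n$ is large enough, the same holds for every coefficient of norm at most $1/2$ which equals $\nu_n$ on $D(0,R_n)$. Indeed, as this radius tends to infinity, the normalized boundary maps converge to that of $\nu_n$. Their earthquake measures are uniformly bounded by \eqref{down}. By (E1) and (E3), every weak* limit of these measures is the measure of $\nu_n$. We also require $c_n(R_n-s_n)\geq n$.

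If the injectivity radius is unbounded, $M$ contains disjoint embedded disks of radii $R_n$, $n\geq1$. Place $\nu_n$ in the $n$-th disk and $0$ elsewhere. This defines a point of $T^1(M)$ with $\ell(\mu)\geq c_n(R_n-s_n)\geq n$ for every $n$, a contradiction.

\vskip .3 cm

Suppose finally that (A) fails. Put
$$
I_n(x)=\int_Me^{-(1+1/n)d_M(x,y)}\,dA(y),\qquad\Theta_n=\sup_MI_n .
$$
Comparison with $\D$ shows that $\Theta_n<\infty$, and monotone convergence shows that $\Theta_n\to\infty$. Choose $x_n$ with $I_n(x_n)\geq\Theta_n/2$. For large $n$, the point $x_n$ cannot lie in a region of area at most $10$ bounded by at most three curves of length at most $1$, all at distance at least $4$ from $x_n$. Indeed, \eqref{exit} would give $I_n(x_n)\leq10+3e^{-3}\Theta_n$.

By this observation and \eqref{deep} with $\epsilon=1/2$, the radii $r(x_n)$ are bounded below. So a subsequence of $(M,x_n)$ converges geometrically to a complete pointed hyperbolic surface $M_\infty$ (see \cite{CEG}). This means that the covering groups, conjugated to put the base point at $0$, converge, and that compact parts of $M_\infty$ embed almost isometrically in $M$ about $x_n$. The injectivity radius of $M_\infty$ is bounded above, so $M_\infty$ is neither a disk nor a punctured disk. It is not a thrice punctured sphere, since cutting its cusps far out would give a region of the excluded kind. Every other hyperbolic surface contains a simple closed geodesic.

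Hence $M$ contains simple closed geodesics $\gamma_n$ with $\ell(\gamma_n)\leq L$ and $d_M(x_n,\gamma_n)\leq L$, for a fixed $L$. They satisfy
$$
\int_Me^{-d_M(y,\gamma_n)}\,dA(y)\geq e^{-L}I_n(x_n)\to\infty .
$$
If one geodesic occurs infinitely often, it alone violates \eqref{test}. Otherwise we use that only finitely many closed geodesics of length at most $L$ meet a given compact set. We pass to a subsequence of disjoint geodesics whose $n$-th integral is at least $4^n$. Then $t_n=2^{-n}$ violates \eqref{test}. Thus (A) holds.
\end{proof}

\begin{remark}
Conditions (A) and (B) hold for all abelian covers of closed hyperbolic surfaces. Condition (A) fails for $\D$ and for every surface with a funnel. On surfaces of finite type, the length of the earthquake measure is compared with other measures of distortion in \cite{BST} and \cite{HOPP}. The quantity $\ell\log(1/\ell)$ also appears in the estimates of \cite{HOPP}.
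\end{remark}

\end{document}
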